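\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\a{{\alpha}}
\def\b{{\beta}}
\def\l{{\lambda}}
\def\s{{\sigma}}
\def\ve{{\varepsilon}}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\CH{{\mathcal H}}
\def\CU{{\mathcal U}}
\def\CV{{\mathcal V}}
\def\RR{{\mathbb R}}
\def\Sph{{\mathbb S}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Szeg\H{o}'s theorem for Sobolev orthogonal polynomials]
{Szeg\H{o}'s Theorem for Sobolev Orthogonal Polynomials on a Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}


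\begin{abstract}
We determine the asymptotic behavior of the orthogonal polynomials of a general Sobolev inner product on the simplex, of any order and in any dimension $d\ge 2$, under a logarithmic integrability condition of Szeg\H{o} type. The norms of the monic polynomials are shown to be distributed as the geometric means of the principal symbol of the inner product along the ellipses inscribed in the simplex. The derivatives of the orthonormal polynomials satisfy a strong asymptotic formula in the mean. Neither result depends on the terms of lower order or on the singular parts of the measures. For the standard Sobolev inner products we obtain a formula for the moment determinants that holds for arbitrary measures.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about Sobolev orthogonal polynomials on the simplex for inner products that come with no explicit basis. For $d\ge2$, let
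$$
 T^d:=\{x\in\RR^d: x_1\ge0,\ldots,x_{d+1}\ge0\},\qquad x_{d+1}:=1-x_1-\cdots-x_d,
$$
and let $\Pi_n^d$ be the space of polynomials of degree at most $n$ with complex coefficients. The standard Sobolev inner product of order $r\ge1$ is
\begin{equation}\label{standard}
 \la f,g\ra_S=\sum_{k=0}^r\int_{T^d}\nabla^kf\cdot\overline{\nabla^kg}\,d\mu_k,
\end{equation}
where $\nabla^k$ is the tensor of derivatives of order $k$ and the $\mu_k$ are finite positive measures, such that the form is positive definite. The Sobolev orthogonal polynomials of degree $n$ form the orthogonal complement $\CU_n^d$ of $\Pi_{n-1}^d$ in $\Pi_n^d$. Its dimension is $m_n:=\binom{n+d-1}{n}$.

In one variable, Szeg\H{o}'s theory \cite{Sz} was carried over to \eqref{standard} in \cite{MF,MFP}. Under Szeg\H{o}'s condition, the $r$th derivative of a Sobolev orthogonal polynomial behaves like an ordinary orthogonal polynomial for $\mu_r$. This reduction is possible because every polynomial is a derivative. In several variables most vectors of polynomials are not gradients, and the reduction is lost. The two basic questions of the theory then need new answers: how large are the monic Sobolev orthogonal polynomials of degree $n$, and what do the orthonormal ones look like as $n\to\infty$?

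We answer both questions for a class of inner products that allows matrix weights, arbitrary terms of lower order and arbitrary singular measures. The answers are expressed through the ellipses inscribed in $T^d$. The principal symbol of the inner product restricts to a weight function on each ellipse. The geometric means of these weights give the limit distribution of the norms, and their Szeg\H{o} functions give the amplitude in a strong asymptotic formula. As one consequence, let $H_n$ be the Gram matrix of the monic polynomials, normalized as in Section 3, let $\mu$ be the equilibrium measure of $T^d$, and let $w$ be the density of the absolutely continuous part of $\mu_r$ with respect to $\mu$. Then every inner product \eqref{standard} satisfies
\begin{equation}\label{intro}
 \lim_{n\to\infty}\frac{(\det H_n)^{1/m_n}}{n^{2r}}=C_d^{\,r}\exp\int_{T^d}\log w\,d\mu ,
\end{equation}
where $C_d>0$ depends only on $d$. We also exhibit two inner products with the same principal part whose norms have different limit distributions. Thus a logarithmic condition on the symbol alone is not enough in several variables.

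Sobolev orthogonal polynomials of several variables are motivated by spectral methods for the Poisson equation; see the survey \cite{MX}. The work so far has dealt with inner products whose structure leads to explicit or recursively computable bases. On the simplex, Akta\c{s} and Xu \cite{AX} found inner products for the Jacobi polynomials with parameters equal to $-1$, and Xu \cite{X} used related ones for approximation on the triangle. On the ball, rotational symmetry leads to problems in one variable \cite{F,LX,P}, and asymptotics of the Christoffel function were obtained in one such case in \cite{DFLPP}. Our class contains all inner products of \cite{AX}. It also contains the unweighted inner product of $H^1(T^d)$, which is the one that occurs in the Galerkin method. We know of no earlier asymptotic result for that inner product, even on the triangle.

The closest results for inner products without derivatives concern Christoffel functions and universality for weights that are locally continuous and positive \cite{H,KL}, and determinants of sufficiently smooth symbols on spheres and Zoll manifolds \cite{GO,O}. Several ideas that we use are classical. Averaging a symbol along closed geodesics goes back to Guillemin \cite{Gu} and Weinstein \cite{W}. The inscribed ellipses are the extremal ellipses of pluripotential theory \cite{BLMR}. The use of outer functions for matrix weights follows prediction theory \cite{HL}, and passing a differential constraint to a weak limit in phase space is the localization principle of G\'erard \cite{Ge} and Tartar \cite{T}. The main difficulty here is to apply this principle when the weight is merely logarithmically integrable, so that the polynomials satisfy no useful $L^2$ bound. This is done in Lemma \ref{lem:top} and Proposition \ref{prop:orth}.

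Section 2 collects what we need about Jacobi polynomials and inscribed ellipses. Section 3 states the results, first on the triangle, where the limits are elementary functions, and then on $T^d$. Section 4 contains the proofs.

\section{Orthogonal polynomials and ellipses on the simplex}

Throughout the paper $N:=2n$, $b(x):=x_1\cdots x_{d+1}$, and $c$ denotes positive constants independent of $n$.

\subsection{Jacobi polynomials and spherical harmonics}
The equilibrium measure $\mu$ is the probability measure on $T^d$ proportional to $b^{-1/2}dx$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$. Let $\CV_n^d$ be its space of orthogonal polynomials of degree $n$, and let $\proj_n$ be the orthogonal projection onto $\CV_n^d$.

The map $x_j=u_j^2$ carries the normalized surface measure $\varsigma$ of $\Sph^d$ to $\mu$. We identify functions on $T^d$ with functions on $\Sph^d$ that are invariant under all changes of sign of the coordinates. Then $\CV_n^d$ is the invariant part of the space $\CH_N$ of spherical harmonics of degree $N$; see \cite{DX}. The dimension $h_N$ of $\CH_N$ satisfies $h_N/m_n\to2^d$. Let
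$$
 \Sigma:=\{z=u+iv:\ u,v\in\Sph^d,\ u\cdot v=0\}.
$$
Its rotation invariant probability measure is $d\nu=d\varsigma(u)\,dv$, where $dv$ is the normalized measure on the unit sphere of $u^\perp$. An element $Y$ of $\CH_N$ is a homogeneous polynomial, so it can be evaluated at $z\in\Sigma$. Since $z\cdot z=0$, for $Y\in\CV_n^d$ the number $Y(z)$ is the value at $(z_1^2,\ldots,z_d^2)$ of the leading homogeneous part of $Y$ as a polynomial in $x$.

The function $k_z(y):=(z\cdot y)^N$ belongs to $\CH_N$, and $\b_N:=\|k_z\|^2=N!/(\frac{d+1}2)_N$. For $Y\in\CH_N$, and for the reproducing kernel $Z$ of $\CH_N$, we have
\begin{align}
 \int_{\Sph^d}Yk_z\,d\varsigma&=2^{-N}\b_N\,Y(z),\label{fischer}\\
 Z(y,u)&=h_N\int k_{u+iv}(y)\,dv,\label{laplace}\\
 \|Y\|^2&=e_n\int_\Sigma|Y(z)|^2d\nu,\qquad e_n:=4^{-N}h_N\b_N.\label{schur}
\end{align}
The first formula holds because the Fischer and $L^2$ inner products are proportional on $\CH_N$; the constant is found by taking $Y=\overline{k_z}$. The second is Laplace's integral: its right side is zonal and equals $h_N$ at $y=u$. The third follows from Schur's lemma and \eqref{fischer}.

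\subsection{Inscribed ellipses and outer functions}
A \emph{symbol} is a function on $\Sigma$ that is invariant under the changes of sign $z_j\mapsto-z_j$. Functions of $x$ are symbols. The flow $z_\theta:=e^{-i\theta/2}z$ preserves $\nu$ and has period $2\pi$ on symbols. Along an orbit,
$$
 x_j(z_\theta)=\tfrac12\big(|z_j|^2+\operatorname{Re}(z_j^2e^{-i\theta})\big),
$$
which describes an ellipse that touches every $(d-1)$-dimensional face of $T^d$. Put $\omega_{jk}:=u_jv_k-u_kv_j$ and
$$
 \xi_j:=\frac{v_j}{u_j}-\frac{v_{d+1}}{u_{d+1}}=\frac{\omega_{d+1,j}}{u_ju_{d+1}},\qquad1\le j\le d.
$$
The $\omega_{jk}$ are constant on orbits, so that, with $\zeta=e^{i\theta}$,
\begin{equation}\label{xi}
 \xi_j(z_\theta)=\frac{4\omega_{d+1,j}\,\zeta}{(z_j+\bar z_j\zeta)(z_{d+1}+\bar z_{d+1}\zeta)} .
\end{equation}

The component of frequency $j$ of an integrable symbol $\phi$ is
$$
 \phi_j(z):=\frac1{2\pi}\int_0^{2\pi}\phi(z_\theta)e^{-ij\theta}d\theta .
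$$
The \emph{spectrum} of $\phi$ is the set of $j$ with $\phi_j\ne0$. We call $\phi$ \emph{analytic} if its spectrum lies in $[0,\infty)$. A \emph{polynomial symbol} is a symbol that is a polynomial in $u$ and $v$. Such symbols are dense in the continuous symbols, and their components are again polynomial symbols.

If $\phi\ge0$ and $\log\phi\in L^1(\nu)$, we set
$$
 O[\phi]:=\exp\big(\log\phi+i(\log\phi)^\sim\big),
$$
where the conjugate function is taken along the flow. On almost every orbit, $O[\phi]$ is the outer function of $\zeta$ that has modulus $\phi$ and the value $\exp(\log\phi)_0$ at $\zeta=0$. We use two facts on the Smirnov class $N^+$ of the disk: it is preserved under multiplication and division by outer functions, and $N^+\cap L^2=H^2$; see \cite[Chapter 2]{D}.

\subsection{Laplace's integral with an amplitude}
For a symbol $\phi\in L^2(\nu)$, scalar or vector valued, and $Y\in\CV_n^d$, define
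\begin{equation}\label{Q}
 Q_n[\phi]Y(x):=2^{-N}h_N\b_N\int\phi(u+iv)\,Y(u+iv)\,dv,\qquad u_j=\sqrt{x_j}.
\end{equation}
Factors that depend only on $x$ can be taken out of $Q_n$.

Fix an orthonormal basis $Y_1,\ldots,Y_{m_n}$ of $\CV_n^d$. For linear maps $X,X'$ from $\CV_n^d$ to functions on $T^d$, we write
$$
 |X|(x)^2:=\frac1{m_n}\sum_k|XY_k(x)|^2,\qquad [X,X']:=\frac1{m_n}\sum_k\la XY_k,X'Y_k\ra,
$$
and $\tn{X}^2:=[X,X]$. These do not depend on the basis. When another Hermitian form replaces $\la\cdot,\cdot\ra$, it is indicated by a subscript.

\begin{lem}\label{lem:Q}
Let $\phi\in L^2(\nu)$ be a symbol.
\begin{enumerate}[$(i)$]
\item $Q_n[1]Y=Y$, and $|Q_n[\phi]|(x)^2\le c\int|\phi(u+iv)|^2dv$ with $c$ depending only on $d$. In particular, $\tn{Q_n[\phi]}\le c\|\phi\|_{L^2(\nu)}$.
\item If the spectrum of $\phi$ lies in $(-\infty,n-m)$, then the range of $Q_n[\phi]$ is orthogonal to $\Pi_m^d$ in $L^2(\mu)$.
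\end{enumerate}
\end{lem}

\begin{proof}
Formula \eqref{Q} makes sense for all $Y\in\CH_N$ and $u\in\Sph^d$. By \eqref{fischer},
\begin{equation}\label{qu}
 Q_n[\phi]Y(u)=\int_{\Sph^d}Yq_u\,d\varsigma,\qquad q_u:=h_N\int\phi(u+iv)\,k_{u+iv}\,dv.
\end{equation}
With \eqref{laplace} this gives $Q_n[1]Y=Y$. The sum of $|Q_n[\phi]Y(u)|^2$ over an orthonormal basis of $\CH_N$ is $\|q_u\|^2$. By \eqref{fischer} again,
\begin{equation}\label{KN}
 \|q_u\|^2=h_N\iint\phi(u+iv)\overline{\phi(u+iv')}K_N(v,v')\,dv\,dv',
\end{equation}
where $K_N(v,v'):=h_N\b_N\big(\frac{1+v\cdot v'}2\big)^N\ge0$. Taking $\phi=1$ and using rotation invariance shows that $\int K_N\,dv'=1$. Hence $\|q_u\|^2\le h_N\int|\phi|^2dv$, which proves $(i)$.

For $(ii)$, note that $\la f,Q_n[\phi]Y\ra$ is a multiple of $\int_\Sigma f(x)\overline{\phi(z)Y(z)}\,d\nu$. If $f\in\Pi_m^d$, the spectrum of $f(x)$ lies in $[-m,m]$. Since $Y(z)$ has frequency $-n$, the spectrum of $\phi Y$ lies in $(-\infty,-m)$.
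\end{proof}

\section{Main results}

Let $\la\cdot,\cdot\ra_S$ be an inner product on polynomials. For each $Y\in\CV_n^d$ there is exactly one polynomial in $\CU_n^d$ with the same leading homogeneous part, and it has the least norm among all such polynomials. The norms of these monic polynomials define a positive operator $H_n$ on $\CV_n^d$ by
$$
 \la H_nY,Y\ra:=\min_{q\in\Pi_{n-1}^d}\|Y-q\|_S^2 .
$$
Let $\l_{n,1},\ldots,\l_{n,m_n}$ be its eigenvalues. If $\Delta_n^S$ and $\Delta_n$ are the Gram determinants of the monomials of degree at most $n$ for $\la\cdot,\cdot\ra_S$ and $\la\cdot,\cdot\ra$, then $\det H_n=\Delta_n^S\Delta_{n-1}/(\Delta_{n-1}^S\Delta_n)$.

We say that numbers $s_{n,1},\ldots,s_{n,m_n}$ are \emph{distributed as} a real function $g$ on a probability space if $m_n^{-1}\sum_k\varphi(s_{n,k})$ converges to the integral of $\varphi(g)$ for every bounded continuous $\varphi$.

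\subsection{Asymptotics on the triangle}
For $d=2$ the ellipses can be labeled by a point $t\in T^2$, with $t_3=1-t_1-t_2$, and $t$ has distribution $\mu$. Set
$$
 \tau_1:=t_1(1-t_1)+t_2(1-t_2),\qquad\tau_2:=2\sqrt{t_1t_2t_3},\qquad\tau_3:=\prod_{j=1}^3(1-t_j).
$$
Our first result is for the inner product of the Poisson equation.

\begin{thm}\label{thm:tri1}
Let $\mu_0$ be any nonzero finite positive measure on $T^2$, and let
$$
 \la f,g\ra_S=\int_{T^2}\nabla f\cdot\overline{\nabla g}\,dx+\int_{T^2}f\bar g\,d\mu_0 .
$$
Then the numbers $n^{-2}\l_{n,k}$ are distributed as $4\pi(\tau_1+\tau_2)/\sqrt{\tau_3}$ on $(T^2,\mu)$.
\end{thm}

Thus the single limit of the theory in one variable is replaced by a continuum of values. The next result shows that the terms of lower order cannot always be ignored.

\begin{thm}\label{thm:tri2}
Let $\la f,g\ra_S=\int_{T^2}\Delta f\,\overline{\Delta g}\,d\mu+R(f,g)$.
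\begin{enumerate}[$(1)$]
\item If $R(f,g)=\int_{T^2}f\bar g\,d\mu$, then the numbers $n^{-4}\l_{n,k}$ are distributed as $256(\tau_1+\tau_2)^2/\tau_3^2$.
\item If $R(f,g)=\int_0^1\big(f\bar g+\partial_1f\,\overline{\partial_1g}\big)(0,y)\,dy$, then they are distributed as the smaller function $256(\tau_1^2-\tau_2^2)/\tau_3^2$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:tri1} and part (1) of Theorem \ref{thm:tri2} are instances of the general results below. Part (2) shows that condition \eqref{coercive} in those results cannot be dropped.

\subsection{Asymptotics on the simplex}
Fix $r\ge1$ and a set $I$ of multi-indices $\a$ with $|\a|\le r$, at least one of which has $|\a|=r$. Write $\partial^If:=(\partial^\a f)_{\a\in I}$. We consider inner products of the form
\begin{equation}\label{ip}
 \la f,g\ra_S=\int_{T^d}\big(A\,\partial^If,\partial^Ig\big)\,d\mu+R(f,g).
\end{equation}
Here $A$ is a positive semidefinite matrix function with entries in $L^1(\mu)$. The form $R$ is positive semidefinite and satisfies
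\begin{equation}\label{R}
 R(f,f)\le\sum_{|\a|<r}\int_{T^d}|\partial^\a f|^2d\varrho+\sum_{|\a|=r}\int_{T^d}|\partial^\a f|^2d\varrho_s
\end{equation}
for some finite measures $\varrho$ and $\varrho_s$, with $\varrho_s$ singular with respect to $\mu$. By the Lebesgue decomposition, every inner product that is defined by derivatives of order at most $r$ and a positive semidefinite matrix of finite measures on $T^d$ has this form.

Let $\s_\a:=\xi^\a$ if $|\a|=r$ and $\s_\a:=0$ if $|\a|<r$, and put $\s:=(\s_\a)_{\a\in I}$. The \emph{principal symbol} of \eqref{ip} is
$$
 a:=\big(A(x)\s,\s\big).
$$

\begin{defn}\label{defn:szego}
The inner product \eqref{ip} belongs to the Szeg\H{o} class if $\log a\in L^1(\nu)$ and there is a function $w$, with $0<w\le1$ and $\log w\in L^1(\mu)$, such that
\begin{equation}\label{coercive}
 \int_{T^d}|\partial^If|^2w\,d\mu\le\|f\|_S^2\qquad\text{for all polynomials }f.
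\end{equation}
Its Szeg\H{o} function $D$, its geometric mean $G$ and its amplitude $\kappa$ are the symbols
$$
 D:=O[\sqrt a\,],\qquad G(z):=\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log a(z_\theta)\,d\theta\Big),\qquad\kappa:=\frac{A^{1/2}\s}{D}.
$$
\end{defn}

Note that $|\kappa|=1$ almost everywhere. A sufficient condition for the Szeg\H{o} class is
\begin{equation}\label{logdet}
 \int_{T^d}\log\det A\,d\mu>-\infty .
\end{equation}
Indeed, \eqref{logdet} and the integrability of $A$ imply that the least eigenvalue $\l_{\min}$ of $A$ has an integrable logarithm. We can take $w=\min\{1,\l_{\min}\}$. Moreover $\l_{\min}|\s|^2\le a\le|\s|^2\tr A$, and $\log|\s|\in L^1(\nu)$.

\begin{thm}\label{thm:main}
Let \eqref{ip} belong to the Szeg\H{o} class.
\begin{enumerate}[$(i)$]
\item The numbers $n^{-2r}\l_{n,k}$ are distributed as $G$ on $(\Sigma,\nu)$.
\item There are orthonormal bases $S_1^n,\ldots,S_{m_n}^n$ of $\CU_n^d$ such that
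$$
 \lim_{n\to\infty}\frac1{m_n}\sum_{k=1}^{m_n}\Big(\int_{T^d}\big|A^{1/2}\partial^IS_k^n-Q_n[\kappa]Y_k\big|^2d\mu+R(S_k^n,S_k^n)\Big)=0 .
$$
\item If $I$ contains all $\a$ with $|\a|=r$, then
$$
 \lim_{n\to\infty}\frac{(\det H_n)^{1/m_n}}{n^{2r}}=\exp\int_\Sigma\log a\,d\nu .
$$
\end{enumerate}
\end{thm}

Part $(ii)$ is the counterpart of Szeg\H{o}'s $L^2$ asymptotics on the interval. It says that $\partial^IS_k^n$ is obtained by inserting the factor $\s/D$ in Laplace's integral for the Jacobi polynomial $Y_k$. The statement is an average over the $m_n$ polynomials of one degree; we make no claim about each single polynomial. It has the following consequence, which does not depend on the choice of basis.

\begin{cor}\label{cor:energy}
In the Szeg\H{o} class, for any orthonormal bases $\{S_k^n\}$ of $\CU_n^d$,
$$
 \frac1{m_n}\sum_k\big(A^{1/2}\partial^IS_k^n\big)\big(A^{1/2}\partial^IS_k^n\big)^*\longrightarrow\int\kappa\kappa^*\,dv\qquad\text{in }L^1(\mu).
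$$
In particular, $m_n^{-1}\sum_k(A\partial^IS_k^n,\partial^IS_k^n)\,d\mu$ converges in total variation to the equilibrium measure.
\end{cor}

For the standard inner products, no assumption on the measures is needed.

\begin{cor}\label{cor:standard}
Every inner product \eqref{standard} satisfies \eqref{intro}, with
$$
 C_d=\exp\int_\Sigma\log|\xi|^2\,d\nu .
$$
In particular, the limit is positive if and only if $\log w\in L^1(\mu)$.
\end{cor}

\begin{rem}
The inner products $\la\cdot,\cdot\ra_{\gamma,-\mathbf 1_k}$ of \cite{AX} satisfy \eqref{logdet}. For $k=1$, the set $I$ consists of the $d$ first derivatives and $A$ is diagonal. For $k\ge2$, it consists of one mixed derivative of order $k-1$ and $A$ is a Jacobi weight. The integrals over the faces of $T^d$ and the point values make up $R$.
\end{rem}

\begin{rem}
As a check on the normalization, take $\partial^I=\nabla$, $A=\operatorname{diag}(x)-xx^{\mathsf T}$ and $R=\la\cdot,\cdot\ra$. Then $a=1$. The Jacobi differential equation gives $H_n=n(n+\frac{d-1}2)+1$, in agreement with $G=1$.
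\end{rem}

\section{Lemmas and proofs of the theorems}

We shall often use the following elementary fact.
\begin{itemize}
\item[(F)] A positive semidefinite form of trace $\tau$ on a Hilbert space is at most $s\|\cdot\|^2$ on a subspace of codimension at most $\tau/s$.
\end{itemize}
By (F) and the minimax principle, a perturbation whose norm $\tn{\cdot}$ tends to zero does not change the limit distribution of singular values.

\subsection{Lemmas on differential operators}
Let $\Omega_{jk}:=u_j\partial_{u_k}-u_k\partial_{u_j}$. A sequence $P=(P_n)$ of differential operators on $\Sph^d$ is called \emph{admissible} if each $P_n$ commutes with the changes of sign and
$$
 P_n=\sum_\ell p_{\ell,n}(u)\,N^{-|\ell|}\,\Omega_\ell .
$$
Here $\Omega_\ell$ runs over a fixed finite set of products of the $\Omega_{jk}$, the number of factors is $|\ell|$, and the $p_{\ell,n}$ are polynomials of bounded degree that converge as $n\to\infty$. The \emph{symbol} of $P$ is obtained by passing to the limit in the coefficients and replacing $\Omega_{jk}/N$ by $-i\omega_{jk}$.

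Products and formal adjoints of admissible sequences are admissible. Their symbols are the products and the conjugates, because each commutator carries a factor $1/N$. Since $v_k=\sum_ju_j\omega_{jk}$, every polynomial symbol is the symbol of an admissible sequence; to obtain commutation with the changes of sign, average over them. The $\Omega_{jk}/N$ are contractions on $\CH_N$. Hence $P_n$ is uniformly bounded on $\CV_n^d$, and $P_n\CV_n^d$ is orthogonal to $\Pi_{n-k}^d$ for some fixed $k$.

The derivative with respect to $x_j$ is $\partial_j=\Omega_{d+1,j}/(2u_ju_{d+1})$. Thus $(i/n)b\,\partial_j$ is admissible with symbol $b\xi_j$. By the product rule, for $|\a|\le r$,
\begin{equation}\label{deriv}
 (i/n)^{|\a|}\,b^r\partial^\a\ \text{ and }\ (i/n)^{|\a|}\,\partial^\a\circ b^r\ \text{ are admissible with symbol }b^r\xi^\a .
\end{equation}

\begin{lem}\label{lem:calc}
Let $P$ and $P'$ be admissible with symbols $p$ and $p'$.
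\begin{enumerate}[$(i)$]
\item $|P_n-Q_n[p]|(x)\to0$ uniformly on $T^d$.
\item $m_n^{-1}\sum_kP_nY_k(x)\overline{P_n'Y_k(x)}\to\int p\,\overline{p'}\,dv$ boundedly in the interior of $T^d$. In particular, $[P_n,P_n']\to\int_\Sigma p\,\overline{p'}\,d\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sum'$ denote $h_N^{-1}$ times the sum over an orthonormal basis of $\CH_N$. For $z'=u'+iv'\in\Sigma$ we have $|u\cdot\bar z'|\le1$. For a product of $k$ factors $\Omega$ acting on $u$,
\begin{equation}\label{word}
 N^{-k}\Omega_1\cdots\Omega_k(u\cdot\bar z')^N=(u\cdot\bar z')^{N-k}\prod_{j=1}^k\Omega_j(u\cdot\bar z')+O(N^{-1})
\end{equation}
uniformly. At $u=u'$ we have $u\cdot\bar z'=1$ and $\Omega_{jk}(u\cdot\bar z')=-i\omega_{jk}(z')$. By \eqref{qu},
$$
 {\sum}'\,Y(u)\,\overline{Q_n[p]Y(u')}=\int\overline{p(z')}\,(u\cdot\bar z')^Ndv'.
$$
Applying $P_n$ in $u$ and setting $u'=u$, we obtain $\sum'P_nY\,\overline{Q_n[p]Y}\to\int|p|^2dv$ uniformly.

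Next let $Z'(u,u'):=\sum'P_nY(u)\overline{P_n'Y(u')}$. This function is obtained by differentiating $Z(u,u')/h_N=\int(u\cdot\bar z')^Ndv'$. By rotation invariance, $\Omega_{jk}$ acting on $Z$ in $u'$ equals $-\Omega_{jk}$ acting in $u$. Hence \eqref{word} shows that $Z'$ is uniformly bounded and that $Z'(u,u)\to\int p\,\overline{p'}\,dv$ uniformly. It also shows that $Z'(u,u')\to0$ if $u'\ne\pm u$. Indeed, in that case $|u\cdot\bar z'|<1$ for almost all $v'$, because $d\ge2$.

The kernel $K_N$ in \eqref{KN} is an approximate identity, so that $\sum'|Q_n[p]Y|^2\to\int|p|^2dv$ uniformly. Expanding the square, we find that $\sum'|P_nY-Q_n[p]Y|^2\to0$ uniformly. This implies $(i)$.

The sum in $(ii)$ equals $2^{-d-1}(h_N/m_n)\sum_\epsilon Z'(u,\epsilon u)$, where $\epsilon$ runs over the changes of sign. At an interior point only $\epsilon u=\pm u$ contribute to the limit. They contribute equally, since $N$ is even, and $h_N/m_n\to2^d$.
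\end{proof}

\begin{lem}\label{lem:spec}
Let $j\ge0$ be an integer.
\begin{enumerate}[$(i)$]
\item A polynomial symbol of frequency $j$ is the symbol of an admissible sequence that maps $\CV_n^d$ into $\CV_{n-j}^d$.
\item If $P$ is admissible and the spectrum of its symbol $p$ lies in $[j,\infty)$, then the singular values of $\proj_{n-j}P_n$ on $\CV_n^d$ are distributed as $|p_j|$.
\item If $\kappa$ is a vector valued symbol with $|\kappa|=1$, then the trace norm of $Q_n[\kappa]^*Q_n[\kappa]-1$ is $o(m_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ The symbol is a combination of products of factors $z_k\bar z_l$ and of $2j$ further factors $\bar z_k$. We have $z_k\bar z_l=\sum_m\omega_{km}\omega_{lm}-i\omega_{kl}$, and the $\Omega_{kl}$ preserve $\CH_N$. The derivative $N^{-1}\partial_{u_k}$ maps $\CH_M$ into $\CH_{M-1}$. On the sphere it acts on $\CH_M$ as
$$
 \frac MN\,u_k+\sum_lu_l\frac{\Omega_{lk}}N ,
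$$
and this has symbol $\bar z_k$ when $N-M$ is fixed. Now compose these operators and average over the changes of sign.

$(ii)$ Let $P^{(l)}$ be the sequence that $(i)$ associates with $p_l$. By Lemma \ref{lem:calc}, $\tn{P_n-\sum_lP_n^{(l)}}\to0$. We may therefore replace $\proj_{n-j}P_n$ by $P_n^{(j)}$. Let $P'$ be the sequence associated with $|p_j|^2$, which has frequency zero. On $\CV_n^d$, the operators $\proj_nP_n^{(j)*}P_n^{(j)}$ and $P_n'$ are uniformly bounded, and their difference tends to zero in $\tn{\cdot}$. So the normalized trace of the $k$th power of the first is
$$
 [(P_n')^k,1]+o(1)\to\int_\Sigma|p_j|^{2k}d\nu .
$$
Convergence of the moments proves the claim.

$(iii)$ Choose a vector of polynomial symbols $p$ with $\|p-\kappa\|_{L^4(\nu)}\le\ve<1$, and a vector $P$ of admissible sequences with symbol $p$. Then $\limsup\tn{Q_n[\kappa]-P_n}\le c\ve$. Hence $Q_n[\kappa]^*Q_n[\kappa]$ and $\proj_nP_n^*P_n$ differ by at most $c\ve m_n$ in trace norm for large $n$. Finally, $\tn{P_n^*P_n-1}\to\||p|^2-1\|_{L^2(\nu)}\le c\ve$.
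\end{proof}

The next lemma provides the polynomials that will approximate the Sobolev orthogonal polynomials. Let
$$
 B:=\prod_{j=1}^{d+1}(u_j\bar z_j)^{2r}=b^r\prod_{j=1}^{d+1}\bar z_j^{\,2r}.
$$
Along an orbit, $u_j\bar z_j=\frac12(|z_j|^2+\bar z_j^2\zeta)$. So $B$ is analytic and $B=O[|B|]$.

\begin{lem}\label{lem:test}
Let $h$ be an analytic polynomial symbol and let $F:=Bh$. There are linear maps $T_n:\CV_n^d\to\Pi_n^d$ with the following properties.
\begin{enumerate}[$(i)$]
\item If $|\a|\le r$, then $\partial^\a T_n$ is admissible. Its symbol is $\xi^\a F$ if $|\a|=r$, and zero if $|\a|<r$.
\item The singular values of $L_n:=n^r\proj_nT_n$ are distributed as $|F_0|$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomial symbol $F/b^r$ has its spectrum in $[r(d+1),\infty)$. By Lemma \ref{lem:spec}$(i)$, it is the symbol of an admissible sequence $P$ with $P_n\CV_n^d\subset\Pi_{n-r(d+1)}^d$. Put $T_n:=(i/n)^rb^rP_n$. Then $(i)$ follows from \eqref{deriv}, and $(ii)$ follows from Lemma \ref{lem:spec}$(ii)$.
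\end{proof}

\begin{lem}\label{lem:count}
Let $M_n\ge0$ and $L_n$ be operators on $\CV_n^d$, and let $0<g<\infty$ almost everywhere. Suppose that the eigenvalues of $L_n^*M_nL_n$ are distributed as the constant $1$, and that the singular values of $L_n$ are distributed as $g^{-1/2}$. Then the eigenvalues of $M_n$ are distributed as $g$.
\end{lem}

\begin{proof}
Fix $0<\ve<1$ and $s>0$ with $\nu\{g=s\}=0$. On a subspace of codimension $o(m_n)$ we have
$$
 (1-\ve)\|Y\|^2\le\la M_nL_nY,L_nY\ra\le(1+\ve)\|Y\|^2,
$$
and $L_n$ is injective there. Intersect this subspace with the spectral subspaces of $L_n^*L_n$ for $[1/s,\infty)$ and for $[0,1/s)$, and apply $L_n$. We obtain subspaces of dimensions $(\nu\{g<s\}+o(1))m_n$ and $(\nu\{g>s\}+o(1))m_n$. On the first, the form of $M_n$ is at most $(1+\ve)s\|\cdot\|^2$. On the second, it is at least $(1-\ve)s\|\cdot\|^2$. The minimax principle completes the proof.
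\end{proof}

\subsection{Lemmas on outer functions}
The first lemma is the Szeg\H{o}--Kolmogorov approximation, carried out on all ellipses at once.

\begin{lem}\label{lem:SK}
Let $\phi\ge0$ be a symbol in $L^2(\nu)$ with $\log\phi\in L^1(\nu)$. Let $\nu_s$ be a finite measure on $\Sigma$ that is invariant under the changes of sign and singular with respect to $\nu$. For every $\ve>0$ there is an analytic polynomial symbol $h$ such that
$$
 \int_\Sigma\big|h\,O[\phi]-1\big|^2d\nu<\ve^2\qquad\text{and}\qquad\int_\Sigma|h|^2d\nu_s<\ve^2 .
$$
\end{lem}

\begin{proof}
For $L>0$, let $\psi$ be equal to $-L$ on a $\nu$-null set that carries $\nu_s$. Elsewhere let $\psi$ be $-\log\phi$ truncated at $\pm L$. Then
$$
 \int e^{2\psi}\phi^2d\nu\le1+e^{-2L}\int\phi^2d\nu,\qquad\int e^{2\psi}d\nu_s=e^{-2L}\nu_s(\Sigma),
$$
and $\int(\psi+\log\phi)\,d\nu\to0$ as $L\to\infty$. We can approximate $\psi$ boundedly, $(\nu+\nu_s)$-almost everywhere, by real polynomial symbols $p$, changing these three integrals arbitrarily little.

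Let $h=\exp(p+i\tilde p)$, so that $|h|=e^p$ and $hO[\phi]=O[e^p\phi]$. By Jensen's inequality,
$$
 \int hO[\phi]\,d\nu=\int\exp(p+\log\phi)_0\,d\nu\ge\exp\int(p+\log\phi)\,d\nu .
$$
Expanding $|hO[\phi]-1|^2$ gives the required bounds when $L$ is large. Since $p+i\tilde p$ is an analytic polynomial symbol, we may finally replace the exponential by a Taylor polynomial.
\end{proof}

Now let $w$ be as in Definition \ref{defn:szego}, and put
$$
 \Psi:=O[\sqrt w\,],\qquad\delta(s):=s+\nu\{\Psi_0<s\}.
$$
The symbol $\Psi$ is analytic, $|\Psi|\le1$, and $\log\Psi_0\in L^1(\nu)$. Consequently $\delta(s)\to0$ as $s\to0$, and
\begin{equation}\label{delta}
 \int_0^1\delta(s)\,\frac{ds}s<\infty .
\end{equation}
The norm of $L^2(w\,d\mu)$ does not control the norm of $L^2(\mu)$. It does, however, control any fixed number of the highest Jacobi components, once a small number of linear conditions is imposed.

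\begin{lem}\label{lem:top}
Let $0\le k\le n$ and $0<s<1$. There is a subspace of $\Pi_n^d$ of codimension at most $c_k\delta(s)m_n$ on which
$$
 \sum_{j=0}^k\|\proj_{n-j}f\|^2\le4s^{-2k-3}\int_{T^d}|f|^2w\,d\mu .
$$
The constant $c_k$ depends only on $k$ and $d$.
\end{lem}

\begin{proof}
Define $\eta_0:=1/\Psi_0$ and $\eta_j:=-\Psi_0^{-1}\sum_{l=1}^j\Psi_l\eta_{j-l}$, and put $\eta:=\eta_0+\cdots+\eta_k$. On each orbit, $\eta$ is the Taylor polynomial of $1/\Psi$. Let $\chi$ be the indicator function of the flow invariant set $\{\Psi_0\ge s\}$, and let $\phi:=\chi\overline{\Psi\eta}$. Since $|\Psi_l|\le1$, we have $|\phi|\le c_ks^{-k-1}\sqrt w$. Moreover, the spectrum of $\phi-\chi$ lies in $(-\infty,-k-1]$. Define operators on $L^2(\mu)$ by
$$
 K:=\sum_{j=0}^kQ_{n-j}[1-\chi]^*,\qquad K':=\sum_{j=0}^kQ_{n-j}[\phi/\sqrt w\,]^* .
$$
By Lemma \ref{lem:Q}$(i)$, their squared Hilbert--Schmidt norms are at most $c_km_n\nu\{\Psi_0<s\}$ and $c_km_ns^{-2k-2}$, respectively.

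Let $f\in\Pi_n^d$ and $f^{\rm top}:=\sum_{j\le k}\proj_{n-j}f$. By Lemma \ref{lem:Q}$(ii)$, we have $Q_{n-j}[\phi]^*f=Q_{n-j}[\chi]^*f$ for $j\le k$, and $K$ annihilates $f-f^{\rm top}\in\Pi_{n-k-1}^d$. Since $Q_{n-j}[1]^*=\proj_{n-j}$, it follows that
$$
 K'(\sqrt wf)=f^{\rm top}-Kf^{\rm top}.
$$
By (F), at most $c_k\delta(s)m_n$ linear conditions on $f$ ensure both
$$
 \|Kf^{\rm top}\|\le\tfrac12\|f^{\rm top}\|\qquad\text{and}\qquad\|K'(\sqrt wf)\|^2\le s^{-2k-3}\|\sqrt wf\|^2 .
$$
These two inequalities give the result.
\end{proof}

\subsection{Asymptotic orthogonality}
Write $Jf:=A^{1/2}\partial^If$, so that $\|f\|_S^2=\|Jf\|^2+R(f,f)$. The following proposition is the main step. It says that $Q_n[\kappa]$ is asymptotically orthogonal to the derivatives of polynomials of lower degree.

\begin{prop}\label{prop:orth}
Let \eqref{ip} belong to the Szeg\H{o} class. If $X_n:\CV_n^d\to\Pi_{n-1}^d$ are linear maps with $[X_n,X_n]_S\le c$, then $[JX_n,Q_n[\kappa]]\to0$.
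\end{prop}

\begin{proof}
{\it Step 1. Bounds for the highest components.} Fix $\ve>0$. For each $k\ge0$, choose $s$ in Lemma \ref{lem:top} so that the codimension is at most $\ve2^{-k-1}m_n/|I|$. Consider those $Y\in\CV_n^d$ for which $\partial^\a X_nY$ lies in the resulting subspace for all $\a\in I$ and all $k\le n$. Let $E_n$ be the orthogonal projection onto this space. Then $1-E_n$ has rank at most $\ve m_n$. By Lemma \ref{lem:spec}$(iii)$,
$$
 \big|[JX_n(1-E_n),Q_n[\kappa]]\big|\le c\,\tn{Q_n[\kappa](1-E_n)}\le c\sqrt{\ve+o(1)} .
$$
It is therefore enough to prove the proposition for $X_nE_n$. In view of \eqref{coercive}, we may thus assume that for every $k$ and every $\a\in I$,
\begin{equation}\label{topbound}
 \sup_{n\ge k}\ \sum_{j=0}^k\tn{\proj_{n-j}\partial^\a X_n}^2<\infty .
\end{equation}

{\it Step 2. Weak limits.} The norms $\tn{JX_n}$ and $\tn{\sqrt w\,\partial^IX_n}$ are bounded. By Lemma \ref{lem:Q}$(i)$ and weak compactness, every subsequence has a further subsequence along which
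$$
 [JX_n,Q_n[\phi]]\to\int_\Sigma(\Gamma,\phi)\,d\nu,\qquad
 [\sqrt w\,\partial^IX_n,Q_n[\phi]]\to\int_\Sigma(\sqrt w\,g,\phi)\,d\nu
$$
for all vector valued symbols $\phi\in L^2(\nu)$. Here $\Gamma$ and $\sqrt w\,g$ are symbols in $L^2(\nu)$. Testing with symbols supported where $A$ and $1/w$ are bounded shows that $\Gamma=A^{1/2}g$. We have to prove that $\int(\Gamma,\kappa)\,d\nu=0$.

Write $g^{(\a)}$ for the entries of $g$. Since $|\Psi|=\sqrt w$, every scalar symbol $\phi\in L^2(\nu)$ satisfies
\begin{equation}\label{weak}
 [\partial^\a X_n,Q_n[\overline\Psi\phi]]\to\int_\Sigma\Psi g^{(\a)}\,\bar\phi\,d\nu .
\end{equation}

{\it Step 3. Analyticity.} Fix $\gamma\in I$ with $|\gamma|=r$. The range of $\partial^\gamma X_n$ lies in $\Pi_{n-r-1}^d$. By Lemma \ref{lem:Q}$(ii)$, the left side of \eqref{weak} vanishes for $\a=\gamma$ whenever the spectrum of $\phi$ lies in $(-\infty,r]$. Hence $\Psi g^{(\gamma)}\in\zeta^{r+1}H^2$ on almost every orbit. By \eqref{xi}, $\xi^\gamma$ is a constant multiple of $\zeta^r$ times an outer function. Therefore
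$$
 \Phi:=g^{(\gamma)}/\xi^\gamma\in\zeta N^+\quad\text{on almost every orbit}.
$$

{\it Step 4. The derivatives are compatible.} We show that $g=\s\Phi$. By \eqref{deriv}, the sequence $\Lambda_\a:=(i/n)^rb^r\partial^\a$ is admissible with the real symbol $b^r\s_\a$. Also $\Lambda_\gamma\partial^\a=\Lambda_\a\partial^\gamma$. Let $P$ be admissible with symbol $p$. Then
$$
 [\partial^\a X_n,\Lambda_\gamma^*P_n]=[\partial^\gamma X_n,\Lambda_\a^*P_n].
$$
For some fixed $k$, the ranges of $\Lambda_\gamma^*P_n$ and $Q_n[b^r\s_\gamma p]$ on $\CV_n^d$ are both orthogonal to $\Pi_{n-k-1}^d$. The same holds with $\a$ in place of $\gamma$. So only the components bounded in \eqref{topbound} enter the pairings, and Lemma \ref{lem:calc}$(i)$ gives
\begin{equation}\label{curl}
 [\partial^\a X_n,Q_n[b^r\s_\gamma p]]-[\partial^\gamma X_n,Q_n[b^r\s_\a p]]\to0 .
\end{equation}

Let $\phi$ be a polynomial symbol. The spectrum of $\overline\Psi\phi$ is bounded above. Hence $\overline\Psi\phi$ is the $L^2(\nu)$ limit of polynomial symbols $p$ whose spectra have a common upper bound. For all of them, Lemma \ref{lem:Q}$(ii)$ allows us to use \eqref{topbound} with one and the same $k$. By Lemma \ref{lem:Q}$(i)$, replacing $p$ by $\overline\Psi\phi$ changes the left side of \eqref{curl} by at most $c\|p-\overline\Psi\phi\|_{L^2(\nu)}$, uniformly in $n\ge k$. So \eqref{curl} holds with $\overline\Psi\phi$ in place of $p$, and \eqref{weak} yields
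$$
 \int_\Sigma\Psi\,b^r\big(\s_\gamma g^{(\a)}-\s_\a g^{(\gamma)}\big)\bar\phi\,d\nu=0 .
$$
Since $\phi$ is arbitrary, $g^{(\a)}=\s_\a\Phi$ almost everywhere.

{\it Step 5. Conclusion.} We now have
$$
 (\Gamma,\kappa)=\frac{a\Phi}{\overline D}=D\Phi .
$$
This symbol belongs to $L^2(\nu)$, because $|\kappa|=1$. On almost every orbit it lies in $\zeta N^+\cap L^2=\zeta H^2$, and so it has mean zero. Thus $\int(\Gamma,\kappa)\,d\nu=0$.
\end{proof}

\subsection{Proof of (i) and (ii) in Theorem \ref{thm:main}}
The symbol $B\s$ is bounded, so $|B|\sqrt a\in L^2(\nu)$, and $O[|B|\sqrt a\,]=BD$. Apply Lemma \ref{lem:SK} to $|B|\sqrt a$ and to the sign invariant measure $\nu_s$ that acts on symbols as $d\varrho_s(x)\,dv$. With $F=Bh$ we obtain $\|FD-1\|_{L^2(\nu)}<\ve$. The mean of $FD$ on an orbit is $F_0\sqrt G$, and hence
$$
 \|F_0\sqrt G-1\|_{L^2(\nu)}<\ve .
$$

Let $T_n$ and $L_n$ be given by Lemma \ref{lem:test}. By Lemma \ref{lem:calc}$(i)$, $|\partial^IT_n-Q_n[\s F]|(x)\to0$ uniformly. Since $A$ is integrable and $A^{1/2}\s F-\kappa=\kappa(FD-1)$, Lemma \ref{lem:Q}$(i)$ gives
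$$
 \limsup_{n\to\infty}\tn{JT_n-Q_n[\kappa]}\le c\ve .
$$
By the same two lemmas, $|\partial^\a T_n|(x)\to0$ uniformly if $|\a|<r$. If $|\a|=r$, then $|\partial^\a T_n|(x)^2\le c\int|h|^2dv+o(1)$ uniformly. Therefore \eqref{R} gives
$$
 \limsup_{n\to\infty}\,[T_n,T_n]_R\le c\ve^2 .
$$
The constants do not depend on $\ve$. Letting $\ve$ tend to zero slowly as $n\to\infty$, we obtain maps $T_n:\CV_n^d\to\Pi_n^d$ such that
\begin{equation}\label{Tn}
 \tn{JT_n-Q_n[\kappa]}\to0,\qquad[T_n,T_n]_R\to0,
\end{equation}
and such that the singular values of $L_n=n^r\proj_nT_n$ are distributed as $G^{-1/2}$.

Write $T_n=U_n+X_n$, where $U_n$ takes values in $\CU_n^d$ and $X_n$ in $\Pi_{n-1}^d$. Then $[X_n,X_n]_S\le[T_n,T_n]_S\le c$. By \eqref{Tn} and Proposition \ref{prop:orth},
$$
 [X_n,X_n]_S=[X_n,T_n]_S=[JX_n,Q_n[\kappa]]+o(1)\to0 .
$$
So \eqref{Tn} holds for $U_n$ as well. Let $U_n^*$ be the adjoint of $U_n$ when $\CU_n^d$ carries $\la\cdot,\cdot\ra_S$. By Lemma \ref{lem:spec}$(iii)$, the trace norm of $U_n^*U_n-1$ is $o(m_n)$.

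The polynomial $U_nY\in\CU_n^d$ has the same leading part as $n^{-r}L_nY$. This means that
$$
 L_n^*\,(n^{-2r}H_n)\,L_n=U_n^*U_n ,
$$
and $(i)$ follows from Lemma \ref{lem:count}.

For $(ii)$, take a polar decomposition $U_n=V_n(U_n^*U_n)^{1/2}$ with $V_n:\CV_n^d\to\CU_n^d$ unitary. Since $(s-1)^2\le|s^2-1|$ for $s\ge0$, we have $[U_n-V_n,U_n-V_n]_S\to0$. Thus \eqref{Tn} holds for $V_n$, and we can take $S_k^n:=V_nY_k$. \qed

\subsection{Proof of (iii) in Theorem \ref{thm:main}}
Since $\int\log G\,d\nu=\int\log a\,d\nu$, part $(i)$ reduces the claim to the uniform integrability of the numbers $\log(n^{-2r}\l_{n,k})$ with respect to normalized counting measure. We treat the two tails separately.

\medskip\noindent
{\it Case 1. Small eigenvalues.} For $f\in\Pi_n^d$, Euler's formula gives
$$
 n(n-1)\cdots(n-r+1)\proj_nf=\sum_{|\a|=r}\frac{r!}{\a!}\proj_n\big(x^\a\proj_{n-r}\partial^\a f\big).
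$$
Hence $\|\proj_nf\|\le cn^{-r}\sum_{|\a|=r}\|\proj_{n-r}\partial^\a f\|$. Apply Lemma \ref{lem:top}, with $k=0$, to each $\partial^\a f$ and use \eqref{coercive}. We obtain
$$
 \|\proj_nf\|^2\le cn^{-2r}s^{-3}\|f\|_S^2
$$
on a subspace of $\CU_n^d$ of codimension at most $c\delta(s)m_n$. So at most $c\delta(s)m_n$ eigenvalues of $H_n$ are smaller than $c^{-1}s^3n^{2r}$. By \eqref{delta}, the lower tail is uniformly integrable.

\medskip\noindent
{\it Case 2. Large eigenvalues.} Let $l:=r(d+1)$ and $0<s<1$. For $Y\in\CV_{n-l}^d$ put $Y':=\proj_n(b^rY)$, so that $\la H_nY',Y'\ra\le\|b^rY\|_S^2$. By \eqref{deriv} and Lemma \ref{lem:calc}, the form $\|b^rY\|_S^2$ has trace at most $cn^{2r}m_n$. By (F), it is at most $s^{-1}n^{2r}\|Y\|^2$ on a subspace of codimension at most $csm_n$.

Comparing leading parts gives $Y'(z)=\psi(z)Y(z)$, where $\psi:=\prod_jz_j^{2r}$. Let $\Sigma_s:=\{|\psi|^2<s\}$. Since $e_n\ge ce_{n-l}$, formula \eqref{schur} shows that
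$$
 \|Y'\|^2\ge cs\Big(\|Y\|^2-e_{n-l}\int_{\Sigma_s}|Y(z)|^2d\nu\Big).
$$
By \eqref{fischer}, the subtracted form has trace at most $cm_n\nu(\Sigma_s)$. So $\|Y'\|^2\ge cs\|Y\|^2$ on a subspace of codimension at most $cm_n\nu(\Sigma_s)$.

Since $m_n-m_{n-l}\le cm_n/n$, we conclude that at most
$$
 c\,m_n\big(s+\nu(\Sigma_s)+n^{-1}\big)
$$
eigenvalues exceed $cs^{-2}n^{2r}$. No eigenvalue exceeds $cn^{4r+d}$, by Markov's inequality $\|\partial_jf\|_\infty\le cn^2\|f\|_\infty$ on $\Pi_n^d$ (see \cite{Wi}) and the bound $\|Y\|_\infty^2\le h_N\|Y\|^2$. Now integrate the count against $ds/s$. The term $n^{-1}$ contributes $O(n^{-1}\log n)$, and the other two terms are integrable because $\log|\psi|\in L^1(\nu)$. So the upper tail is uniformly integrable too. \qed

\subsection{Proof of the corollaries}
For Corollary \ref{cor:energy}, Theorem \ref{thm:main}$(ii)$ allows us to replace $JS_k^n$ by $Q_n[\kappa]Y_k$. By Lemma \ref{lem:Q}$(i)$, we may then replace $\kappa$ by a polynomial symbol, at the cost of an arbitrarily small error in $L^1(\mu)$. For polynomial symbols the claim is Lemma \ref{lem:calc}. Taking the trace gives the last assertion, since $|\kappa|=1$.

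For Corollary \ref{cor:standard}, take $I=\{\a:|\a|=r\}$ and $A=w\operatorname{diag}(r!/\a!)$, where $w$ now denotes the density in \eqref{intro}. Then $a=w|\xi|^{2r}$. If $\log w\in L^1(\mu)$, then \eqref{logdet} holds and Theorem \ref{thm:main}$(iii)$ gives \eqref{intro}. Otherwise $\int\log w\,d\mu=-\infty$. Replacing $\mu_r$ by $\mu_r+\ve\mu$ increases $H_n$. So the upper limit in \eqref{intro} is at most $C_d^{\,r}\exp\int\log(w+\ve)\,d\mu$, which tends to zero with $\ve$. \qed

\subsection{Proof of Theorems \ref{thm:tri1} and \ref{thm:tri2}}
Let $d=2$ and $t_j:=(u\times v)_j^2$. The point $t$ is constant on orbits and has distribution $\mu$. We have $|z_j|^2=1-t_j$ and
$$
 |\xi|^2=\frac{\ell}{b},\qquad\ell:=t_1x_1+t_2x_2 .
$$
On an orbit, $x_j$ has geometric mean $(1-t_j)/4$, so that $b$ has geometric mean $\tau_3/64$. After a shift of $\theta$,
$$
 \ell=\ell_+\cos^2(\theta/2)+\ell_-\sin^2(\theta/2),
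$$
where $\ell_+\ge\ell_-$ are the eigenvalues of the quadratic form $t_1y_1^2+t_2y_2^2$ on the plane spanned by $u$ and $v$. Their sum is $\tau_1$ and their product is $t_1t_2t_3$. Hence $\ell$ has geometric mean $(\sqrt{\ell_+}+\sqrt{\ell_-})^2/4=(\tau_1+\tau_2)/4$.

In Theorem \ref{thm:tri1}, we have $dx=2\pi\sqrt b\,d\mu$. So $A$ is $2\pi\sqrt b$ times the identity, \eqref{logdet} holds, and $a=2\pi\ell/\sqrt b$. This gives $G=4\pi(\tau_1+\tau_2)/\sqrt{\tau_3}$.

In Theorem \ref{thm:tri2}, take $I=\{\a:|\a|=2\}$, so that $a=(\ell/b)^2$ and $G=256(\tau_1+\tau_2)^2/\tau_3^2$. The interior $H^2$ estimate for the Laplacian, summed over a Whitney covering of $T^2$, gives
$$
 \int_{T^2}b^4|\nabla^2f|^2dx\le c\int_{T^2}\big(|\Delta f|^2+|f|^2\big)dx .
$$
So in case (1), condition \eqref{coercive} holds with $w=cb^{9/2}$, and Theorem \ref{thm:main} applies.

In case (2), the map $f\mapsto(\Delta f,f(0,\cdot),\partial_1f(0,\cdot))$ is injective. By a dimension count it is a bijection from $\Pi_n^2$ onto $\Pi_{n-2}^2\times\Pi_n^1\times\Pi_{n-1}^1$. The three terms of $\|Y-q\|_S^2$ can therefore be minimized separately. It follows that $n^{-4}H_n$ differs by an operator of rank at most two from the operator $M_n$ defined by
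$$
 \la M_nY,Y\ra:=n^{-4}\|\proj_{n-2}\Delta Y\|^2 .
$$

Let $h$ be a polynomial symbol of frequency zero, and let $F$, $T_n$ and $L_n$ be as in Lemma \ref{lem:test}. Since $\Delta$ lowers the degree by two,
$$
 \la M_nL_nY,L_nY\ra=\|\proj_{n-2}\Delta T_nY\|^2 .
$$
The sequence $\Delta T_n$ is admissible with symbol $\ell F/b$. The lowest frequencies of $\ell$ and $b$ are $-1$ and $-3$. The corresponding components have moduli $(\ell_+-\ell_-)/4$ and $\tau_3/64$. So the spectrum of $\ell F/b$ lies in $[2,\infty)$, and its component of frequency two has modulus $\sqrt{G'}\,|F_0|$, where
$$
 G':=\Big(\frac{16(\ell_+-\ell_-)}{\tau_3}\Big)^2=\frac{256(\tau_1^2-\tau_2^2)}{\tau_3^2}.
$$
By Lemma \ref{lem:spec}$(ii)$, the eigenvalues of $L_n^*M_nL_n$ are distributed as $G'|F_0|^2$, while the singular values of $L_n$ are distributed as $|F_0|$. Both $G'$ and $B_0$ are positive almost everywhere. We can therefore choose a sequence of symbols $h$ for which $F_0=B_0h$ converges in measure to $(G')^{-1/2}$. Letting $h$ run through this sequence slowly and applying Lemma \ref{lem:count}, we conclude that the eigenvalues of $M_n$ are distributed as $G'$. The same is then true of $n^{-4}H_n$. \qed

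\end{document}
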